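\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hs}{H_{\rm s}}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
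\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sK}{\mathscr{K}}

\begin{document}

\title{\large\bf Singular limit of time periodic solutions for doubly diffusive convection equations: three dimensions, large amplitude and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The artificial compressible approximation of doubly diffusive convection is studied in two and three dimensions, under stress-free or no-slip conditions. Every simple Hopf branch of the incompressible system, and every nondegenerate time periodic solution of any amplitude, is shown to persist for small artificial Mach number $\ep$. The solutions, their pressures and their periods are $C^\infty$ functions of $\ep^2$ up to $\ep=0$. In particular they converge with all derivatives at the rate $\ep^2$, which is optimal. The Floquet multipliers converge outside an explicit disc of radius less than one, so that linearized stability is inherited without any smallness condition on the flow.
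\end{abstract}

\section{Introduction}

We are concerned with time periodic solutions of the system
\begin{equation}\label{sys}
\begin{aligned}
\ep^2\dt\phi+\dv\bw&=0,\\
\dt\bw-\Pr\Delta\bw+\Pr\nabla\phi-\Pr(R\theta-R_2\psi)\be_n+\bw\cdot\nabla\bw&=0,\\
\dt\theta-\Delta\theta-Rw^n+\bw\cdot\nabla\theta&=0,\\
\dt\psi-d\Delta\psi-R_2w^n+\bw\cdot\nabla\psi&=0
\end{aligned}
\end{equation}
in dimension $n=2$ or $3$, and with their behavior as $\ep\to0$. The unknowns $\phi$, $\bw=(w^1,\dots,w^n)$, $\theta$ and $\psi$ measure how far the pressure, velocity, temperature and concentration are from a state of rest, and $\be_n$ is the vertical unit vector. The Prandtl number $\Pr>0$, the Lewis number $d>0$ and the salinity Rayleigh number $R_2^2\ge0$ are fixed. The square root $R$ of the thermal Rayleigh number serves as bifurcation parameter. For $\ep=0$, \eqref{sys} is the incompressible Oberbeck--Boussinesq system with a solute. For $\ep>0$ it is the artificial compressible system with artificial Mach number $\ep$.

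Two settings are treated together.
\begin{itemize}
\item[(I)] $\Omega$ is the layer $\prod_{j<n}(\R/\frac{2\pi}{\alpha_j}\mathbb Z)\times(0,1)$, and $\partial_{x_n}w^j=w^n=\theta=\psi=0$ on $\partial\Omega$ for $j<n$. For each $j<n$, $w^j$ is odd in $x_j$ and all other unknowns are even in $x_j$.
\item[(II)] $\Omega$ is a bounded domain with $C^\infty$ boundary, or the above layer with or without the symmetry, and $\bw=0$, $\theta=\psi=0$ on $\partial\Omega$.
\end{itemize}

Artificial compressibility goes back to Chorin \cite{Ch} and Temam (see \cite{Te}). Convergence for initial value problems on finite time intervals, with a modified nonlinearity, can be found in \cite{Te,DM}. Kagei, Nishida and Teramoto \cite{KN,KNT,Ter} showed that a stable stationary flow remains stable for small $\ep$, provided its velocity satisfies an energy-type criterion.

The closest earlier work is that of Hsia, Kagei, Nishida and Teramoto \cite{H1,H2}. They consider setting (I) with $n=2$, where a Hopf bifurcation occurs for $\ep=0$ by \cite{BHMW}. In \cite{H1} the critical parameter, frequency and eigenfunctions are shown to move by $O(\ep^2)$. The main result of \cite{H2}, Theorem 4.2 there, constructs the bifurcating solutions of small amplitude $\delta$ for small $\ep$. It bounds the error in $(\bw,\theta,\psi)$ by $C\ep|\delta|$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. For the pressure, and for $\dt$ and $\partial_x^2$ of the other unknowns, the error bound is $C|\delta|$, which does not give convergence. The nonlinear estimates of \cite{H2} are two-dimensional, and its authors point out that their argument does not readily extend to $n=3$. We know of no later improvement.

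We strengthen this theorem in the following ways.
\begin{enumerate}
\item The Hopf branch exists, and is unique in a neighborhood independent of $\ep$, for $n=2,3$ in both settings (Theorem \ref{hopf}).
\item It is smooth in $(x,t,\delta,\ep^2)$ up to $\ep=0$. The error, pressure included, is $O(\ep^2|\delta|)$ in every $C^m$ norm, and a matching lower bound holds (Theorem \ref{hopf}).
\item Small amplitude is not needed. Every compact family of nondegenerate periodic solutions persists, with the same smoothness (Theorem \ref{general}).
\item Linearized stability and instability are inherited at any amplitude, with no energy-type criterion (Theorems \ref{floquet} and \ref{stab}).
\end{enumerate}

The main obstacle at large amplitude is the presence of acoustic waves, whose frequencies are of order $1/\ep$. A priori they could draw energy from the basic velocity $\bW$ through the term $\int(\bw\cdot\nabla\bW)\cdot\bw\,dx$ and resonate with high harmonics of the periodic solution. Lemma \ref{acoustic} shows that the acoustic part of this term is a time derivative up to small errors. Consequently a correction of finite rank, independent of $\ep$, makes the periodic linearized problem uniformly invertible. We then solve the nonlinear problem in $H^1_tH^1_x$, where no weights in $\ep$ are needed and $n=3$ causes no difficulty. Differentiation in $\ep^2$ costs time derivatives, and periodicity allows us to bound all of these uniformly.

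Several ideas are borrowed. The identity behind Lemma \ref{acoustic} is the one by which Lions and Masmoudi \cite{LM} showed that the self-interaction of acoustic waves is a gradient in the low Mach number limit. See \cite{FN} for its use with finitely many Neumann modes, and \cite{Ma,Da} for the related averaged acoustic equations. We turn it into a coercivity estimate. Keeping the unknown frequency in the principal part is an idea of \cite{H2}. Division by the amplitude, and the form of the exchange of stability formula, are classical \cite{CR}.

Section 2 fixes the notation, and section 3 describes the assumptions on the incompressible system. The main results are stated in section 4. Section 5 contains the uniform linear estimates, from which the main results are derived in section 6. Stability is treated in section 7.

\section{Preliminaries}

All function spaces carry the symmetry of the setting. In setting (I) we extend $\phi$ and $w^j$ $(j<n)$ evenly, and $w^n,\theta,\psi$ oddly, to functions of period $2$ in $x_n$. Sobolev regularity then means that of the extension. The equations respect these parities, so (I) is a problem on a torus. Spaces are real, and are complexified when Fourier series or spectra are used.

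We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)_2$ for the inner product of $L^2(\Omega)$. A subscript $*$ on a space indicates mean value zero. Let $u=(\phi,\bu)$ with $\bu=(\bw,\theta,\psi)$. Let $H$ be the space of all $\bu\in L^2$, and $V$ the space of all $\bu\in H^1$ satisfying the Dirichlet conditions of the setting. Their Hilbert norms are
\[
\|\bu\|^2=\Pr^{-1}\|\bw\|_2^2+\|\theta\|_2^2+\|\psi\|_2^2,\qquad
\|\bu\|_V^2=\|\nabla\bw\|_2^2+\|\nabla\theta\|_2^2+d\|\nabla\psi\|_2^2 .
\]
Poincar\'e's inequality holds in $V$. The inner product $(\cdot,\cdot)$ of $H$ extends to the pairing $\langle\cdot,\cdot\rangle$ of $V'$ and $V$. Let $\Hs\subset H$ be the subspace where $\dv\bw=0$ and the normal component of $\bw$ vanishes on $\partial\Omega$, and put $\Vs=V\cap\Hs$. The orthogonal projection $\PP$ onto $\Hs$ leaves $\theta,\psi$ unchanged. On $\bw$ it acts as the Helmholtz projection, also written $\PP$.

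Let $\{\varphi_j\}$ be an orthonormal basis of $L^2_*$ of Neumann eigenfunctions of $-\Delta$, with eigenvalues $0<\nu_1\le\nu_2\le\cdots$. Let $Q_J$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_J$, with $Q_0=0$. If $\bu\in V$ and $\bw=\PP\bw+\nabla q$, $q\in H^1_*$, then $(\dv\bw,\varphi_j)_2=-\nu_j(q,\varphi_j)_2$. Hence
\begin{equation}\label{neu}
\Delta Q_Jq=Q_J\dv\bw,\qquad
\nu_{J+1}\|\nabla(q-Q_Jq)\|_2^2\le\|\dv\bw\|_2^2\le\|\bu\|_V^2 .
\end{equation}

Two classical regularity results will be used, for integers $l\ge0$.
\begin{itemize}
\item[(E1)] Under the boundary condition on $\bw$, the map $(\phi,\bw)\mapsto(\dv\bw,-\Delta\bw+\nabla\phi)$ is an isomorphism of $H^{l+1}_*\times H^{l+2}$ onto $H^{l+1}_*\times H^l$. The same holds in the weak sense for $l=-1$ (\cite[Chapter IV]{Ga}, \cite[Chapter I]{Te}).
\item[(E2)] Consider a strongly elliptic second order system with constant complex coefficients, under the Dirichlet condition or on a torus. A weak solution with right side $F\in H^l$ satisfies $\|\bw\|_{H^{l+2}}\le C(\|F\|_{H^l}+\|\bw\|_{H^1})$. The constant depends only on $l$, $\Omega$, the ellipticity constant and a bound for the coefficients (\cite[Chapter 4]{Mc}).
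\end{itemize}
Let $\cB h$ be the velocity that corresponds to the data $(h,0)$ in (E1), identified with $(\cB h,0,0)$. Then $\dv\cB h=h$, and $\cB$ is bounded from $L^2_*$ to $V$ and from $H^l_*$ to $H^{l+1}$.

We define
\begin{align*}
A\bu&=-(\Pr\Delta\bw,\Delta\theta,d\Delta\psi),\qquad G\phi=(\Pr\nabla\phi,0,0),\qquad N(\bu,\bv)=\bw\cdot\nabla\bv,\\
K_R\bu&=-\bigl(\Pr(R\theta-R_2\psi)\be_n,\,Rw^n,\,R_2w^n\bigr),\qquad K'=\partial_RK_R,\\
M[R,\bU]\bu&=K_R\bu+N(\bU,\bu)+N(\bu,\bU).
\end{align*}
The operators $A:V\to V'$ and $G:L^2_*\to V'$ are understood weakly, so that $\langle A\bu,\bu\rangle=\|\bu\|_V^2$ and $\langle G\phi,\bu\rangle=-(\phi,\dv\bw)_2$. Note that $G$ is injective. The H\"older and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{tri}
|\langle N(\bu_1,\bu_2),\bu_3\rangle|\le C\|\bu_1\|_{2n}\|\bu_2\|_V\|\bu_3\|^{1/2}\|\bu_3\|_V^{1/2}.
\end{equation}
In particular $N:V\times V\to V'$ is bounded.

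Finally, let $\T=\R/2\pi\mathbb Z$ and
\[
\cV^m=H^m(\T;V),\qquad \cW=L^4(\T;L^{2n}),\qquad \cC(Y)=C^\infty(\T;Y).
\]
The Fr\'echet spaces of smooth unknowns and smooth data are
\[
\mathscr E=\bigcap_l\cC\bigl(H^l_*\times(H^l\cap V)\bigr),\qquad
\mathscr F=\bigcap_l\cC(H^l_*\times H^l).
\]
We call $u$ \emph{smooth} if $u\in\mathscr E$, and abbreviate $C^m(\T\times\overline\Omega)$ to $C^m$.

\section{Time periodic solutions of the incompressible system}

We put $\sigma=\ep^2$, rescale the period to $2\pi$, and divide the unknown by an amplitude $\delta$. With $p=(\omega,R,\delta)$ and $\omega>0$, the problem on $\T\times\Omega$ becomes
\begin{equation}\label{P}
\sigma\omega\dt\phi+\dv\bw=0,\qquad
\omega\dt\bu+A\bu+G\phi+K_R\bu+\delta N(\bu,\bu)=0 .
\end{equation}
A \emph{solution} is a pair $(u,p)$ satisfying \eqref{P}, where $\bu\in L^4(\T;V)$ and $\phi$ is an $L^2_*$-valued distribution on $\T$. It yields the solution $\delta u(x,\omega t)$ of \eqref{sys}, of period $2\pi/\omega$.

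Three scalar conditions are needed to fix the phase, the scaling and the position on a branch. Let $\ell:L^2(\T;H)\times\R^3\to\R^3$ be bounded and linear. A smooth solution $(u_*,p_*)$ of \eqref{P} with $\sigma=0$ is called \emph{nondegenerate with respect to $\ell$} if the linear problem
\begin{equation}\label{lin}
\begin{gathered}
\omega_*\dt\bu+A\bu+G\phi+M[R_*,\delta_*\bu_*]\bu
+\dot\omega\,\dt\bu_*+\dot RK'\bu_*+\dot\delta N(\bu_*,\bu_*)=0,\\
\dv\bw=0,\qquad \ell(\bu,\dot p)=0
\end{gathered}
\end{equation}
for $u\in\mathscr E$ and $\dot p=(\dot\omega,\dot R,\dot\delta)\in\R^3$ has only the zero solution. This condition involves the incompressible system alone. We check it in the two main cases.

Let $\mathbb L_R=\PP(A+K_R)$, regarded as an operator in $\Hs$ with compact resolvent. The usual hypothesis for a Hopf bifurcation is the following.
\begin{itemize}
\item[(H)] For some $R_c$ and $a>0$, the numbers $\pm ia$ are algebraically simple eigenvalues of $-\mathbb L_{R_c}$, and there is no other eigenvalue in $ia\mathbb Z$. The eigenvalue $\lambda(R)$ with $\lambda(R_c)=ia$ satisfies $\re\lambda'\ne0$, where $\lambda'=\frac{d\lambda}{dR}(R_c)$.
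\end{itemize}
Only for stability shall we add:
\begin{itemize}
\item[(H$'$)] All other eigenvalues of $-\mathbb L_{R_c}$ have negative real part.
\end{itemize}
Under (H), let $\bu_+$ be an eigenfunction for $ia$, let $\phi_+$ be its pressure, and put $u_+=(\phi_+,\bu_+)$. Let $\bu_+^*$ be the adjoint eigenfunction with $(\bu_+,\bu_+^*)=1$. Then $\lambda'=-(K'\bu_+,\bu_+^*)$. We set
\[
z_0=2\re(e^{it}u_+),\qquad [\bu]=\frac1{2\pi}\int_\T e^{-it}(\bu(t),\bu_+^*)\,dt .
\]

For $\bU\in C^1$, let $\sU^0(\omega,R,\bU)$ be the map $\bu(0)\mapsto\bu(2\pi)$ for the equation
\begin{equation}\label{var0}
\omega\dt\bu+\PP(A+M[R,\bU])\bu=\PP f
\end{equation}
with $f=0$. By parabolic smoothing it is a compact operator on $\Hs$. Its eigenvalues are the Floquet multipliers.

\begin{prop}\label{nondeg}
{\rm (i)} Under {\rm (H)}, the solution $(z_0,(a,R_c,0))$ is nondegenerate with respect to $\ell(\bu,p)=(\re[\bu],\im[\bu],\delta)$.

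{\rm (ii)} Let $(u_*,(\omega_*,R_*,1))$ be a smooth solution for $\sigma=0$ with $\dt\bu_*\not\equiv0$. If $1$ is an algebraically simple eigenvalue of $\sU^0(\omega_*,R_*,\bu_*)$, then this solution is nondegenerate with respect to $\ell(\bu,p)=(\int_\T(\bu,\dt\bu_*)\,dt,\,R,\,\delta)$.
\end{prop}

\begin{proof}
(i) In \eqref{lin} we have $\dot\delta=0$. Applying $[\,\cdot\,]$ gives $i\dot\omega-\lambda'\dot R=0$, so $\dot R=\dot\omega=0$. By Fourier expansion and (H), $u=2\re([\bu]e^{it}u_+)$, which is zero.

(ii) Now $\dot R=\dot\delta=0$. Both $\dt\bu_*$ and $\bu+(\dot\omega/\omega_*)t\,\dt\bu_*$ solve \eqref{var0} with $f=0$. Thus $\dt\bu_*(0)$ is an eigenvector for $1$, and
$(\sU^0-1)\bu(0)=(2\pi\dot\omega/\omega_*)\dt\bu_*(0)$.
Simplicity forces $\dot\omega=0$ and $\bu\in\R\,\dt\bu_*$. The first component of $\ell$ then gives $\bu=0$, whence $\phi=0$.
\end{proof}

In setting (I) with $n=2$, both (H) and (H$'$) hold for $\Pr>1$, $0<d<1$ and $R_2$ in a certain interval (\cite{BHMW}; see \cite[Proposition 3.1]{H2}). The classical dispersion relation also supplies a case in which the critical mode depends on three variables.

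\begin{prop}
Consider setting {\rm (I)} with $n=3$, $\alpha_1=\alpha_2=\pi/2$ and $0<d<1$. If $R_2$ is large, then {\rm (H)} and {\rm (H$'$)} hold, and $\theta_+$ is a multiple of $\cos\frac{\pi x_1}2\cos\frac{\pi x_2}2\sin\pi x_3$.
\end{prop}

\begin{proof}
For the Fourier mode $(j_1,j_2,k)$, with nonnegative entries, put $b^2=\frac{\pi^2}4(j_1^2+j_2^2)$, $\gamma^2=b^2+k^2\pi^2$ and $m=b^2/\gamma^6$. The vertical vorticity and the modes with $bk=0$ give only negative eigenvalues. The other eigenvalues are $\gamma^2y$, where
\[
(y+\Pr)(y+1)(y+d)-\Pr\, m\{R^2(y+d)-R_2^2(y+1)\}=0 .
\]
Write this cubic as $y^3+c_2y^2+c_1y+c_0$. Then $c_2>0$, $c_0=\Pr\{d+m(R_2^2-dR^2)\}$ and
\[
c_1c_2-c_0=(1+d)(1+\Pr)(d+\Pr)-\Pr\, m\{(1+\Pr)R^2-(d+\Pr)R_2^2\}.
\]
For $k\ge1$ the maximum $m_*=4/(27\pi^4)$ of $m$ is attained only at $(1,1,1)$. Define $R_c>0$ by $c_1c_2=c_0$ at $m=m_*$. Since $d<1$, we have $R_2^2\ge dR_c^2$ for large $R_2$, and then $c_0>0$ for every $m$.

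At $R=R_c$, the Routh--Hurwitz criterion puts all roots with $m<m_*$ in the open left half plane. For $m=m_*$ the roots are $y_3=-c_2$ and $y_\pm=\pm i\sqrt{c_1}$. For $R$ near $R_c$ we have $c_1c_2-c_0=-2|y_++y_3|^2\re y_+$. The left side has negative derivative in $R$, so $\re\lambda'>0$.
\end{proof}

\section{Time periodic solutions of the artificial compressible system}

Our first result places no restriction on the size of the solutions.

\begin{thm}\label{general}
Let $\Sigma$ be a compact interval, possibly a point. Let $(u_s,p_s,\ell_s)$ depend smoothly on $s\in\Sigma$, where $(u_s,p_s)$ is a smooth solution of \eqref{P} with $\sigma=0$, nondegenerate with respect to $\ell_s$. Then there are $\ep_0,c_0,r>0$ with the following properties.

{\rm (i)} For $s\in\Sigma$, $0\le\sigma\le\ep_0^2$ and $c\in\R^3$ with $|c|\le c_0$, problem \eqref{P} has exactly one solution such that
\begin{equation}\label{side}
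\ell_s(\bu-\bu_s,p-p_s)=c,\qquad \|\bu-\bu_s\|_{\cW}+|p-p_s|\le r .
\end{equation}

{\rm (ii)} This solution is a $C^\infty$ function of $(s,c,\sigma)$, up to $\sigma=0$, with values in $\mathscr E\times\R^3$. In particular, for $c=0$ there are smooth coefficients $(u_s^{(j)},p_s^{(j)})$ such that, for all $k$ and $m$ and uniformly in $s$,
\[
(u,p)=(u_s,p_s)+\sum_{j=1}^k\ep^{2j}(u_s^{(j)},p_s^{(j)})+O(\ep^{2k+2})\quad\text{in }C^m\times\R^3 .
\]

{\rm (iii)} Let $c=0$ and fix $s$. If $\dt\phi_s\equiv0$, then $(u,p)=(u_s,p_s)$ for all $\ep\le\ep_0$. Otherwise $\liminf_{\ep\to0}\ep^{-2}\|\bw-\bw_s\|_{L^2(\T\times\Omega)}>0$.
\end{thm}

By Proposition \ref{nondeg} (ii), this applies to every smooth periodic orbit whose multiplier $1$ is simple, with $R$ kept fixed. At a Hopf point we obtain the following.

\begin{thm}\label{hopf}
Assume {\rm (H)}, in either setting and with $n=2$ or $3$. There are $\ep_0,\delta_0,r>0$ such that the following hold for $0\le\ep\le\ep_0$.

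{\rm (i)} For $|\delta|\le\delta_0$, problem \eqref{P} with $\sigma=\ep^2$ has a solution $(u_\delta^\ep,(\omega_\delta^\ep,R_\delta^\ep,1))$ with $[\bu_\delta^\ep]=\delta$, of the form
\[
R_\delta^\ep=R_c^\ep+\delta^2\tilde\eta_\delta^\ep,\qquad
\omega_\delta^\ep=a^\ep(1+\delta^2\tilde\omega_\delta^\ep),\qquad
u_\delta^\ep=\delta(z_0^\ep+\delta Z_\delta^\ep).
\]
The numbers $R_c^\ep,a^\ep,\tilde\eta_\delta^\ep,\tilde\omega_\delta^\ep$ and the functions $z_0^\ep,Z_\delta^\ep\in\mathscr E$ are $C^\infty$ in $(\delta,\ep^2)\in[-\delta_0,\delta_0]\times[0,\ep_0^2]$, and $(R_c^0,a^0,z_0^0)=(R_c,a,z_0)$. The linearization of \eqref{sys} at $u=0$, $R=R_c^\ep$ has the eigenvalues $\pm ia^\ep$.

{\rm (ii)} For every $m$, with constants independent of $\ep$ and $\delta$,
\begin{gather}
|\tilde\eta_\delta^\ep-\tilde\eta_\delta^0|+|\tilde\omega_\delta^\ep-\tilde\omega_\delta^0|+\|Z_\delta^\ep-Z_\delta^0\|_{C^m}\le C_m\ep^2,\notag\\
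\|\phi_\delta^\ep-\phi_\delta^0\|_{C^m}+\|\bu_\delta^\ep-\bu_\delta^0\|_{C^m}\le C_m\ep^2|\delta|,\label{upper}\\
\|\bw_\delta^\ep-\bw_\delta^0\|_{L^2(\T\times\Omega)}\ge C^{-1}\ep^2|\delta| .\label{lower}
\end{gather}

{\rm (iii)} Let $(u,(\omega,R,1))$ solve \eqref{P} with $\sigma=\ep^2$, where $u\ne0$ and
\[
\|\bu\|_{\cW}+|\omega-a|+|R-R_c|\le r .
\]
Then $(u,\omega,R)=(u_\delta^\ep(\cdot+\tau),\omega_\delta^\ep,R_\delta^\ep)$ for some $\delta\in(0,\delta_0]$ and $\tau\in\T$.
\end{thm}

In \cite{H2} the amplitude is measured by the adjoint eigenfunction of the problem with $\ep>0$. That convention changes $\delta$ by a factor $1+O(\ep^2)$ and the phase by $O(\ep^2)$, so it does not affect \eqref{upper}. The proof of \eqref{lower} bounds the distance from $\bw_\delta^\ep$ to all solenoidal fields, so no other parametrization gives a better rate. For $n=2$ the norm of $\cW$ is dominated, uniformly in $\ep$, by the weighted norm in which uniqueness is proved in \cite{H2}.

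\section{Uniform estimates for the linearized problem}

Throughout this section $0\le\sigma=\ep^2\le1$, and $\omega$ ranges over a fixed compact subset of $(0,\infty)$. Constants do not depend on $\sigma$ or $\omega$. Time integrals are over $(0,2\pi)$, and
\[
E(t)=\ep^2\|\phi(t)\|_2^2+\|\bu(t)\|^2,
\]
where the first term is omitted if $\ep=0$. We start from the periodic problem
\begin{equation}\label{basic}
\sigma\omega\dt\phi+\dv\bw=h,\qquad \omega\dt\bu+A\bu+G\phi=f .
\end{equation}

\begin{lem}\label{S}
Let $h=0$ and $f\in L^2(\T;V')$.

{\rm (i)} Problem \eqref{basic} has a unique solution with $\bu\in\cV^0$ and $\phi$ an $L^2_*$-valued distribution. The operator $S:f\mapsto\bu$ commutes with time translations, and $\|Sf\|_{\cV^m}\le\|f\|_{H^m(\T;V')}$. Moreover, $E$ is absolutely continuous and
\begin{equation}\label{energy}
\frac\omega2\frac{dE}{dt}+\|\bu\|_V^2=\langle f,\bu\rangle .
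\end{equation}
If $\sigma>0$, then $\phi\in H^1(\T;L^2_*)$ and $\bu\in H^1(\T;V')$.

{\rm (ii)} Bounds for $f-\omega\dt\bu$ in $\cC(L^{3/2})$ imply bounds for $\bu$ in $\cC(H^{3/2})$. Bounds for $f-\omega\dt\bu$ in $\cC(H^l)$, $l\ge0$, imply bounds for $u$ in $\cC(H^{l+1}\times H^{l+2})$.
\end{lem}

\begin{proof}
The $k$th Fourier coefficient in time must solve a problem
\[
i\beta\phi+\dv\bw=0,\qquad i\tau\bu+A\bu+G\phi=F,
\]
with $\beta=k\sigma\omega$ and $\tau=k\omega$. Consider it for arbitrary real $\beta,\tau$. If $\beta\ne0$, eliminate $\phi$ and use the Lax--Milgram lemma in $V$. If $\beta=0$, use that lemma in $\Vs$ and recover $\phi$ from (E1). In both cases the real part of the form is $\|\bu\|_V^2$. So there is a unique solution, and $\|\bu\|_V\le\|F\|_{V'}$. Parseval's identity gives the bound for $S$.

If $\sigma>0$, the equations give the stated time regularity. If $\sigma=0$, they give $\bu\in L^2(\T;\Vs)\cap H^1(\T;\Vs')$. In either case we may test with $\bu$, which proves \eqref{energy}.

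For (ii) we move $i\tau\bu$ to the right side, that is, we take $\tau=0$. We claim that
\[
\|\phi\|_{H^{l+1}}+\|\bu\|_{H^{l+2}}\le C_l\|F\|_{H^l}\qquad\text{for all }\beta\in\R .
\]
Only $(\phi,\bw)$ needs attention. For $|\beta|\le\beta_l$ with $\beta_l$ small, the term $i\beta\phi$ is a small perturbation of the isomorphism (E1). For $|\beta|\ge\beta_l$ we have $\phi=i\beta^{-1}\dv\bw$, and the operator acting on $\bw$ is $-\Delta+i\beta^{-1}\nabla\dv$. It has bounded coefficients and ellipticity constant $1$, so (E2) proves the claim.

Thus $F\mapsto\bu$ is uniformly bounded from $L^2$ to $H^2$ and from $L^{6/5}\subset V'$ to $H^1$. By complex interpolation it is uniformly bounded from $L^{3/2}$ to $H^{3/2}$. Bounds in $\cC(Y)$ amount to uniform rapid decay of the Fourier coefficients in $Y$, so (ii) follows.
\end{proof}

For $(h,f)\in\mathscr F$, problem \eqref{basic} reduces to the case $h=0$ for the unknown $(\phi,\bu-\cB h)$. Its solution therefore satisfies
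\begin{equation}\label{Stilde}
\bu=\widetilde S(h,f):=\cB h+S\bigl(f-(\omega\dt+A)\cB h\bigr).
\end{equation}

The next lemma is the key to large amplitudes. It says that, on average, acoustic waves take no energy from the basic flow, and that their kinetic and potential energies agree. Periodicity is not assumed in it.

\begin{lem}\label{acoustic}
Let $\bU=(\bW,\Theta,\Psi)\in C^1([0,2\pi]\times\overline\Omega)$ take values in $\Hs$, let $M=M[R,\bU]$, and let $\chi\in C^1[0,2\pi]$. Let $\ep>0$. Suppose that $\phi\in H^1(0,2\pi;L^2_*)$ and $\bu\in L^2(0,2\pi;V)\cap H^1(0,2\pi;V')$ satisfy
\begin{equation}\label{ac}
\ep^2\omega\dt\phi+\dv\bw=0,\qquad \omega\dt\bu+G\phi=g .
\end{equation}
Then for every $\gamma>0$,
\begin{equation}\label{key}
\begin{split}
&\Bigl|\int\chi\,(M\bu,\bu)\,dt\Bigr|+\Bigl|\int\chi\,\bigl(\ep^2\|\phi\|_2^2-\Pr^{-1}\|\bw\|_2^2\bigr)\,dt\Bigr|\\
&\qquad\le\gamma\int\|\bu\|_V^2\,dt+C\int\|\PP\bu\|^2\,dt+C\ep\bigl(\sup E+\|g\|_{L^1V'}^2\bigr).
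\end{split}
\end{equation}
Here $C$ depends on $\gamma$ and on bounds for $|R|$, $\|\bU\|_{C^1}$ and $\|\chi\|_{C^1}$.
\end{lem}

\begin{proof}
Call a term \emph{harmless} if it is bounded by $C\|\PP\bu\|\|\bu\|_V$. By Young's inequality, the integral of such a term is bounded as in \eqref{key}, with $\gamma$ as small as we like.

We have $(N(\bU,\bu),\bu)=0$, and the remaining terms of $(M\bu,\bu)$ that contain $\theta$ or $\psi$ are harmless. We absorb $\chi$ into $\bW$. For the first integral it then suffices to estimate $\int b(\bw)\,dt$, where $b(\bw)=(\bw\cdot\nabla\bW,\bw)_2$.

Write $\bw=\PP\bw+\nabla q$. In setting (II) the fields $\nabla\varphi_j$ are not admissible test functions, so instead of $Q_Jq$ we use
\[
\tilde q=-\sum_{j\le J}(\bw,\cB\varphi_j)_2\,\varphi_j
=Q_Jq-\sum_{j\le J}(\PP\bw,\cB\varphi_j)_2\,\varphi_j .
\]
By \eqref{neu}, $\|\bw-\nabla\tilde q\|_2\le\nu_{J+1}^{-1/2}\|\bu\|_V+C_J\|\PP\bu\|$. Hence we can fix $J$ so large that $|b(\bw)-b(\nabla\tilde q)|$ is at most $\frac\gamma2\|\bu\|_V^2$ plus a harmless term.

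Put $\tilde\phi=Q_J\phi$. We use \eqref{neu} with the first equation of \eqref{ac}, and test the second equation with $\cB\varphi_j$. This gives
\begin{equation}\label{modes}
\Delta\tilde q=-\ep^2\omega\dt\tilde\phi+O(\|\PP\bu\|),\qquad
\omega\dt\tilde q=-\Pr\,\tilde\phi+O(\|g\|_{V'}),
\end{equation}
in any norm of the finite-dimensional range of $Q_J$. The field $\bW$ is solenoidal and tangent to $\partial\Omega$, and $\tilde q$ satisfies the Neumann condition. Therefore
\[
b(\nabla\tilde q)=-(\bW\cdot\nabla\tilde q,\Delta\tilde q)_2-\frac12\int_\Omega\bW\cdot\nabla|\nabla\tilde q|^2\,dx
=-(\bW\cdot\nabla\tilde q,\Delta\tilde q)_2 .
\]
By \eqref{modes}, up to a harmless term this equals
\begin{align*}
\ep^2\omega(\bW\cdot\nabla\tilde q,\dt\tilde\phi)_2
&=\ep^2\omega\frac d{dt}(\bW\cdot\nabla\tilde q,\tilde\phi)_2-\ep^2\omega(\dt\bW\cdot\nabla\tilde q,\tilde\phi)_2\\
&\quad+\ep^2\Pr(\bW\cdot\nabla\tilde\phi,\tilde\phi)_2+O(\ep^2\|g\|_{V'}\|\phi\|_2).
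\end{align*}
The third term on the right is zero. Since $\ep\|\phi\|_2+\|\nabla\tilde q\|_2\le CE^{1/2}$, the integrals of the other three are bounded by $C\ep(\sup E+\|g\|_{L^1V'}^2)$. This settles the first integral.

For the second, \eqref{ac} gives
\[
\ep^2\omega\frac d{dt}(\bu,\cB\phi)=\ep^2\|\phi\|_2^2-\Pr^{-1}(\bw,\cB\dv\bw)_2+\ep^2\langle g,\cB\phi\rangle .
\]
The field $\cB\dv\bw-\bw$ is solenoidal and tangent to $\partial\Omega$. Thus
\[
(\bw,\cB\dv\bw)_2-\|\bw\|_2^2=(\PP\bw,\cB\dv\bw-\bw)_2
\]
is harmless. We multiply the preceding identity by $\chi$ and integrate by parts in time. The terms containing $\cB\phi$ are again bounded by $C\ep(\sup E+\|g\|_{L^1V'}^2)$.
\end{proof}

If $\ep=0$ and $\bu=\PP\bu$, then \eqref{key} is trivially true.

\begin{prop}\label{coercive}
Let $\bU$ be smooth on $\T\times\overline\Omega$ with values in $\Hs$, and let $M=M[R,\bU]$. There are $\Lambda,\ep_1>0$ and a finite-dimensional space $\Xi\subset L^2(\T;\Hs)$ of smooth functions, invariant under time translations, with the following properties. Let $\Pi$ be the orthogonal projection of $L^2(\T;H)$ onto $\Xi$, let $0\le\ep\le\ep_1$, and put $T=I+S(M+\Lambda\Pi)$.

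{\rm (i)} If $\bu\in\cV^0$, $f\in L^2(\T;V')$ and $T\bu=Sf$, then
\[
\sup_t\|\bu\|^2+\|\bu\|_{\cV^0}^2\le C\Bigl(\int|\langle f,\bu\rangle|\,dt+\|f\|_{L^1V'}^2\Bigr).
\]

{\rm (ii)} $T$ is invertible on $\cV^0$ and on $\cV^1$, with uniformly bounded inverses.
\end{prop}

\begin{proof}
We prove (i) for $T_s=I+S(sM+\Lambda\Pi)$, uniformly in $s\in[0,1]$. Let $D=\|\bu\|_{\cV^0}^2$, and let $F$ be the expression in parentheses in (i). Together with its pressure, $\bu$ satisfies \eqref{ac} with
\[
g=f-A\bu-sM\bu-\Lambda\Pi\bu .
\]
Choose for $\Lambda$ the constant $C$ of \eqref{key} for $\gamma=\frac14$ and $\chi=1$. The space $\Xi$ will be chosen afterwards, and the constants $C$ below do not depend on it, because $\Pi$ is an orthogonal projection. In particular $\|g\|_{L^1V'}^2\le C(D+F)$.

By \eqref{energy}, $\int|dE/dt|\,dt\le C(D+F)$. The bound for the second integral in \eqref{key} gives $\int E\,dt\le C(D+F)+C\ep\sup E$. Hence, for small $\ep$,
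\begin{equation}\label{supE}
\sup E\le C(D+F).
\end{equation}
Integration of \eqref{energy} over a period gives
$D+\Lambda\|\Pi\bu\|_{L^2H}^2\le F+|\int(M\bu,\bu)\,dt|$.
We insert \eqref{key} and \eqref{supE}, and use $\Pi=\Pi\PP$, to obtain
\begin{equation}\label{almost}
\tfrac34D\le F+\Lambda\|(\PP-\Pi)\bu\|_{L^2H}^2+C\ep(D+F).
\end{equation}

Let $\{\bv_j\}$ be an orthonormal basis of $\Hs$ of eigenfunctions of $\PP A$. They are smooth by (E1) and (E2). Let $\PP_L$ be the orthogonal projection onto the span of the first $L$ of them. As $V\subset H$ is compact,
\begin{equation}\label{tail}
\gamma_L:=\|\PP-\PP_L\|_{V\to H}\to0\qquad(L\to\infty).
\end{equation}
Let $\Xi$ be the space of trigonometric polynomials of degree at most $L'$ with coefficients in the range of $\PP_L$. Since $\omega\frac d{dt}(\bu,\bv_j)=\langle g,\bv_j\rangle$, the $k$th Fourier coefficient of $(\bu,\bv_j)$ is at most $C_j|k|^{-1}\|g\|_{L^1V'}$ in modulus. Therefore
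\[
\|(\PP-\Pi)\bu\|_{L^2H}^2\le\gamma_L^2D+\frac{C_L}{L'}(D+F).
\]
Take $L$ large, then $L'$ large, and $\ep_1$ small. Then \eqref{almost} gives $D\le CF$, and (i) follows from \eqref{supE}.

In particular, $T_s\bu=Sf$ implies $\|\bu\|_{\cV^0}\le C\|f\|_{L^2V'}$. If $T_s\bu=\by\in\cV^0$, then $T_s(\bu-\by)=-S(sM+\Lambda\Pi)\by$, and so $\|\bu\|_{\cV^0}\le C\|\by\|_{\cV^0}$. The operator $T_0$ is injective and differs from $I$ by an operator of finite rank, so it is invertible. By the method of continuity, $T=T_1$ is invertible on $\cV^0$.

Finally let $T\bu=\by\in\cV^1$. The difference quotients $\partial^\tau$ in time satisfy
$T\partial^\tau\bu=\partial^\tau\by-S\bigl((\partial^\tau M)\bu(\cdot+\tau)\bigr)$.
Hence $\|\bu\|_{\cV^1}\le C\|\by\|_{\cV^1}$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{hopf}}

\subsection{Reduction to finite dimensions}

Let $(u_*,p_*)$ be any smooth solution of \eqref{P} with $\sigma=0$, degenerate or not. Apply Proposition \ref{coercive} to $M=M[R_*,\delta_*\bu_*]$, with $\omega\in[\omega_*/2,2\omega_*]$. For $\zeta=(\xi,p,\sigma)\in\Xi\times\R^3\times[0,\infty)$ we consider the auxiliary problem
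\begin{equation}\label{aux}
\cG(\zeta,u):=\begin{pmatrix}\sigma\omega\dt\phi+\dv\bw\\
\omega\dt\bu+A\bu+G\phi+K_R\bu+\delta N(\bu,\bu)+\Lambda(\Pi\bu-\xi)\end{pmatrix}=0,
\end{equation}
in the same solution class as \eqref{P}. The solutions of \eqref{P} are exactly the solutions of \eqref{aux} with $\Pi\bu=\xi$. Put $\zeta_*=(\Pi\bu_*,p_*,0)$.

\begin{prop}\label{reduction}
There are $r_*>0$, a neighborhood $\mathcal O$ of $\zeta_*$ in $\Xi\times\R^3\times[0,\infty)$, and a $C^\infty$ map $\hat u:\mathcal O\to\mathscr E$ with $\hat u(\zeta_*)=u_*$, such that $\hat u(\zeta)$ is the unique solution of \eqref{aux} with $\|\bu-\bu_*\|_{\cW}\le r_*$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} By Lemma \ref{S}, \eqref{aux} is equivalent to
\[
\cF(\bu):=\bu+S\bigl(K_R\bu+\delta N(\bu,\bu)+\Lambda(\Pi\bu-\xi)\bigr)=0 .
\]
The derivative is $\cF'(\bv)=I+S(M[R,\delta\bv]+\Lambda\Pi)$. Since $\cV^1\subset L^\infty(\T;V)$, the map $N$ is bounded from $\cV^1\times\cV^m$ and from $\cV^m\times\cV^1$ to $H^m(\T;V')$ for $m=0,1$. So there is $\rho>0$, independent of $\sigma\le\ep_1^2$, such that
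\[
\|T^{-1}(\cF'(\bv)-T)\|\le\tfrac12\quad\text{on }\cV^0\text{ and on }\cV^1
\]
whenever $\|\bv-\bu_*\|_{\cV^1}\le\rho$ and $|p-p_*|\le\rho$. For such $\bv$ and $p$, the operator $\cF'(\bv)$ is uniformly invertible on both spaces.

By \eqref{Stilde}, $\cF(\bu_*)=\widetilde S\cG(\zeta,u_*)=O(|\zeta-\zeta_*|)$ in $\cV^1$. Hence, for $\zeta$ in a small convex neighborhood $\mathcal O$, the map $\bu\mapsto\bu-T^{-1}\cF(\bu)$ is a contraction of the ball $\|\bu-\bu_*\|_{\cV^1}\le\rho$ into itself. Its fixed point, with the associated pressure, defines $\hat u(\zeta)$.

\emph{Step 2: uniform bounds.} Suppose that $\hat\bu$ is bounded in $\cV^m$ uniformly on $\mathcal O$, as it is for $m=1$. Differentiating $m$ times, we find
\[
\cF'(\hat\bu)\dt^m\hat\bu=S\Bigl(\Lambda\dt^m\xi-\delta\sum_{0<j<m}\binom mjN(\dt^j\hat\bu,\dt^{m-j}\hat\bu)\Bigr).
\]
The right side is bounded in $\cV^1$. Since $\cF'(\hat\bu)$ is injective on $\cV^0$ and uniformly invertible on $\cV^1$, it follows that $\hat\bu$ is bounded in $\cV^{m+1}$. By induction $\hat\bu$ is bounded in $\cC(V)$, on the same $\mathcal O$.

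Now $N(\hat\bu,\hat\bu)$ is bounded in $\cC(L^{3/2})$, so Lemma \ref{S} (ii) bounds $\hat\bu$ in $\cC(H^{3/2})$. As $H^{3/2}\subset W^{1,3}\cap L^6$, the nonlinear term is then bounded in $\cC(L^2)$, and $\hat u$ in $\cC(H^1\times H^2)$. For $l\ge1$, $N$ maps $H^{l+1}\times H^{l+1}$ boundedly to $H^l$. Repeated use of Lemma \ref{S} (ii) shows that $\hat u(\mathcal O)$ is bounded in $\mathscr E$.

\emph{Step 3: smoothness.} Let $v$ lie in the convex hull of $\hat u(\mathcal O)$, and put $\cL(\zeta,v)=D_u\cG(\zeta,v):\mathscr E\to\mathscr F$. The equation $\cL(\zeta,v)u=(h,f)$ is equivalent to $\cF'(\bv)\bu=\by$, where $\by=\widetilde S(h,f)$, the pressure being determined by \eqref{basic}. It has a unique solution $\bu\in\cV^1$. If $\bu\in\cV^m$, then
\[
\cF'(\bv)\dt^m\bu=\dt^m\by-\delta S\sum_{j=1}^m\binom mj\bigl\{N(\dt^j\bv,\dt^{m-j}\bu)+N(\dt^{m-j}\bu,\dt^j\bv)\bigr\}.
\]
We argue as in Step 2, applying Lemma \ref{S} (ii) to $(\phi,\bu-\cB h)$. This shows that $u\in\mathscr E$ and that each seminorm of $u$ is bounded by a seminorm of $(h,f)$, uniformly in $\zeta$ and $v$. In other words, the inverses $\cL(\zeta,v)^{-1}:\mathscr F\to\mathscr E$ exist and are equicontinuous.

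Since $\cG$ is quadratic in $u$,
\begin{equation}\label{diff}
\hat u(\zeta')-\hat u(\zeta)=-\cL\Bigl(\zeta',\frac{\hat u(\zeta)+\hat u(\zeta')}2\Bigr)^{-1}\bigl\{\cG(\zeta',\hat u(\zeta))-\cG(\zeta,\hat u(\zeta))\bigr\}.
\end{equation}
As $\cG$ is polynomial in $\zeta$, the map $\hat u$ is Lipschitz in every seminorm. For any two of the operators $\cL(\zeta,v)$ we also have
\begin{equation}\label{res}
\cL_1^{-1}y_1-\cL_0^{-1}y_0=\cL_1^{-1}\bigl\{y_1-y_0-(\cL_1-\cL_0)\cL_0^{-1}y_0\bigr\}.
\end{equation}
Thus $\cL(\zeta,v)^{-1}y$ is jointly continuous in $(\zeta,v,y)$. Write $\cL=\cL(\zeta,\hat u(\zeta))$. By \eqref{diff}, $\hat u$ is $C^1$ and
\begin{equation}\label{der}
\partial_\zeta\hat u=-\cL^{-1}(\partial_\zeta\cG)(\zeta,\hat u),
\end{equation}
with one-sided derivatives at $\sigma=0$.

For a $C^1$ map $y:\mathcal O\to\mathscr F$, identity \eqref{res} gives
$\partial_\zeta(\cL^{-1}y)=\cL^{-1}\{\partial_\zeta y-(\partial_\zeta\cL)\cL^{-1}y\}$.
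By induction on $k$, the map $\cL^{-1}y$ is $C^k$ whenever $\hat u$ and $y$ are. By \eqref{der}, $\hat u\in C^k$ therefore implies $\hat u\in C^{k+1}$. Hence $\hat u$ is $C^\infty$.

\emph{Step 4: uniqueness.} Let $u$ be another solution of \eqref{aux}, and put $\bv=\bu-\hat\bu(\zeta)\in L^4(\T;V)$. Then $T\bv=Sf$, where
\[
f=(M-M[R,\delta\hat\bu])\bv-\delta N(\bv,\bv)\in L^2(\T;V').
\]
Put $Y^2=\sup_t\|\bv\|^2+\|\bv\|_{\cV^0}^2$ and $\vartheta=|\zeta-\zeta_*|+\|\bv\|_{\cW}$. Note that $Y$ is finite by Lemma \ref{S}. From \eqref{tri} and H\"older's inequality,
\[
\int|\langle f,\bv\rangle|\,dt\le C\vartheta Y^2,\qquad \|f\|_{L^1V'}\le C\vartheta Y .
\]
Proposition \ref{coercive} (i) gives $Y^2\le C(\vartheta+\vartheta^2)Y^2$, so $\bv=0$ if $\vartheta$ is small. The pressures then agree too. It remains to choose $r_*$ small and to shrink $\mathcal O$ accordingly.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

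Fix $s_*\in\Sigma$ and apply Proposition \ref{reduction} at $(u_*,p_*)=(u_{s_*},p_{s_*})$. The projection $\Pi$ is bounded from $\cW$ to $\Xi$. So, for small $\sigma$, the solutions of \eqref{P} that lie near $(\bu_*,p_*)$ in $\cW\times\R^3$ and satisfy the equation in \eqref{side} correspond to the solutions $(\xi,p)$ near $(\Pi\bu_*,p_*)$ of
\begin{equation}\label{finite}
\Pi\hat\bu(\xi,p,\sigma)-\xi=0,\qquad \ell_s\bigl(\hat\bu(\xi,p,\sigma)-\bu_s,\,p-p_s\bigr)=c .
\end{equation}
This is a smooth system of $\dim\Xi+3$ equations in as many unknowns.

Let $(\dot\xi,\dot p)$ belong to the kernel of its Jacobian at the base point, and let $u$ be the derivative of $\hat u$ at $\zeta_*$ in the direction $(\dot\xi,\dot p,0)$. Then $\Pi\bu=\dot\xi$. Differentiation of \eqref{aux} therefore shows that $(u,\dot p)$ solves \eqref{lin}. By nondegeneracy $u=0$ and $\dot p=0$, so $\dot\xi=0$.

We extend the functions in \eqref{finite} smoothly to $\sigma<0$ and beyond the ends of $\Sigma$, and apply the implicit function theorem. This gives $r_1>0$ with the following property. For $(s,c,\sigma)$ near $(s_*,0,0)$, $\sigma\ge0$, exactly one solution lies within distance $2r_1$ of $(\bu_*,p_*)$, and it is smooth in $(s,c,\sigma)$. For $s$ near $s_*$, the pair $(\bu_s,p_s)$ lies within distance $r_1$ of $(\bu_*,p_*)$, so it is the solution for $c=0$, $\sigma=0$.

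Cover $\Sigma$ by finitely many such neighborhoods, let $r$ be the least of the numbers $r_1$, and then take $c_0$ and $\ep_0$ small. The local solutions satisfy \eqref{side}, and they agree on overlaps by uniqueness. This proves (i), and Taylor's formula completes (ii).

If $\dt\phi_s\equiv0$, then $(u_s,p_s)$ solves \eqref{P} for every $\sigma$. Otherwise choose $j$ with $(\dt\phi_s,\varphi_j)_2\not\equiv0$. The first equation of \eqref{P} gives
\begin{equation}\label{sharp}
(\bw-\bw_s,\nabla\varphi_j)_2=\ep^2\omega(\dt\phi,\varphi_j)_2 .
\end{equation}
Since $\omega\dt\phi\to\omega_s\dt\phi_s$ uniformly, (iii) follows. \qed

\subsection{Proof of Theorem \ref{hopf}}

(i) Apply Theorem \ref{general} to the single solution of Proposition \ref{nondeg} (i), with $c=(0,0,\delta)$. We obtain solutions $(z_\delta^\ep,(\omega_\delta^\ep,R_\delta^\ep,\delta))$ with $[\bz_\delta^\ep]=1$, smooth in $(\delta,\ep^2)$. Put $u_\delta^\ep=\delta z_\delta^\ep$, $a^\ep=\omega_0^\ep$ and $R_c^\ep=R_0^\ep$.

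The substitution $(u,\delta)\mapsto(-u(\cdot+\pi),-\delta)$ preserves \eqref{P}, the function $z_0$ and the value of $[\bu]$. By uniqueness, $\omega_\delta^\ep$ and $R_\delta^\ep$ are even in $\delta$. Taylor's formula with integral remainder now gives the stated form with smooth coefficients.

For $\delta=0$, problem \eqref{P} is linear with coefficients independent of $t$. The part of $z_0^\ep$ with time dependence $e^{\pm it}$ is thus a solution, and it satisfies \eqref{side} for small $\ep$. So it equals $z_0^\ep$, and $\pm ia^\ep$ are eigenvalues.

(ii) The upper bounds follow from the smoothness in $(\delta,\ep^2)$. For \eqref{lower} we first show that $\phi_+\ne0$. Otherwise $(ia-\Pr\Delta)w_+^j=0$ for $j<n$, so these components vanish. Then $\partial_{x_n}w_+^n=0$, and the boundary condition gives $w_+^n=0$. The last two equations give $\theta_+=\psi_+=0$, a contradiction.

Choose $j$ with $(\phi_+,\varphi_j)_2\ne0$. By continuity, the $L^2(\T)$ norm of $(\dt\phi_\delta^\ep,\varphi_j)_2$ is at least $C^{-1}|\delta|$ for small $\delta$ and $\ep$. Identity \eqref{sharp}, with $\bw_\delta^\ep-\bw_\delta^0$ on the left, yields \eqref{lower}.

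(iii) Suppose that the assertion fails however small $r$ and $\ep_0$ are. Then there are $\ep_j\to0$ and solutions $(u_j,(\omega_j,R_j,1))$, not of the stated form, with $u_j\ne0$, $\|\bu_j\|_{\cW}\to0$ and $(\omega_j,R_j)\to(a,R_c)$.

Apply Proposition \ref{reduction} at $u_*=0$, $p_*=(a,R_c,1)$. By uniqueness, $\hat u(0,p,\sigma)=0$, and for large $j$ the function $u_j$ is the value of $\hat u$ with $\xi_j=\Pi\bu_j$. Hence $\xi_j\ne0$, and $u_j/|\xi_j|$ is bounded in $\mathscr E$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $\mathscr E$. The limit is nonzero, since its image under $\Pi$ has norm one. It solves \eqref{P} with $\sigma=0$ and $p=(a,R_c,0)$. By (H) it equals $2\re(\beta e^{it}u_+)$ for some $\beta\ne0$.

Translate $u_j$ in time so that $\delta_j:=[\bu_j]>0$. Then $\delta_j\to0$ and $u_j/\delta_j\to z_0$ in $\mathscr E$. The uniqueness in Theorem \ref{general} gives $(u_j/\delta_j,\omega_j,R_j)=(z_{\delta_j}^{\ep_j},\omega_{\delta_j}^{\ep_j},R_{\delta_j}^{\ep_j})$ for large $j$, a contradiction. \qed

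\section{Stability of time periodic solutions}

As in \cite{H2}, stability is understood in terms of the spectrum of the monodromy operator. For $\ep>0$, the linearization at a flow $\bU\in C^1$ is
\begin{equation}\label{var}
\ep^2\omega\dt\phi+\dv\bw=0,\qquad \omega\dt\bu+A\bu+G\phi+M[R,\bU]\bu=f .
\end{equation}
We call $y=(\ep\phi,\bu)\in X:=L^2_*\times H$ the \emph{state} of $u$, so that $\|y\|_X^2=E$. We identify $\Hs$ with $\{0\}\times\Hs\subset X$.

The bilinear form of \eqref{var} satisfies G\aa rding's inequality on $L^2_*\times V$. Hence, for an initial state in $X$ and $f\in L^2(0,2\pi;H)$, there is a unique solution in the class of Lemma \ref{acoustic}. Let $\sU^\ep(\omega,R,\bU)$ be the map $y(0)\mapsto y(2\pi)$ for $f=0$.

\begin{thm}\label{floquet}
Let $0<\ep_j\to0$, $\omega_j\to\omega>0$, $R_j\to R$, and $\bU_j\to\bU$ in $C^1$, where $\bU$ takes values in $\Hs$. Put
\[
\sU_j=\sU^{\ep_j}(\omega_j,R_j,\bU_j),\qquad \sU^0=\sU^0(\omega,R,\bU),\qquad \varrho=e^{-\pi\Pr\,\nu_1/\omega}<1 .
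\]

{\rm (i)} Let $\Gamma$ be a closed subset of $\mathbb C$ that lies in $\{|\mu|>\varrho\}$ and contains no eigenvalue of $\sU^0$. For large $j$, the resolvent of $\sU_j$ exists on $\Gamma$ and is uniformly bounded there.

{\rm (ii)} Let $\Gamma$ be a small circle around an eigenvalue of $\sU^0$ of modulus greater than $\varrho$. Let $P_j$ and $P^0$ be the corresponding spectral projections of $\sU_j$ and $\sU^0$. Then $P_j$ and $P^0$ have the same rank for large $j$, and $P_jy\to P^0y$ for $y\in\Hs$.
\end{thm}

The radius $\varrho$ does not depend on $\bU$, and it cannot be lowered in general. Indeed, take setting (I) with $\bU=0$ and $R=R_2=0$. The solutions with $\phi$ proportional to $\varphi_1$ and $\bw$ to $\nabla\varphi_1$ give the multipliers $e^{2\pi\lambda/\omega}$, where $\lambda^2+\Pr\,\nu_1\lambda+\Pr\,\nu_1\ep^{-2}=0$. As $\ep\to0$, these wind infinitely often around the circle $|\mu|=\varrho$.

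The theorem covers stationary $\bU$ as well. With $R=R_2=0$ and $\Theta=\Psi=0$, it shows that the energy-type criterion of \cite{KNT} is not needed for linearized stability when the stationary flow is tangent to the boundary. Flows through the boundary, which \cite{KNT} allows, are not covered. For the solutions of section 4 the consequences are as follows.

\begin{thm}\label{stab}
{\rm (i)} Let $u_*$ be as in Proposition {\rm\ref{nondeg} (ii)}. Let $\sU^\ep$ be the monodromy operator of the solution given by Theorem {\rm\ref{general}} with $c=0$. Suppose that all multipliers of $u_*$ other than $1$ have modulus less than one. Then there is $\varrho_1<1$ such that, for all small $\ep$, the spectrum of $\sU^\ep$ in $\{|\mu|>\varrho_1\}$ consists of the simple eigenvalue $1$. If instead $u_*$ has a multiplier of modulus greater than one, then so has $\sU^\ep$ for all small $\ep$.

{\rm (ii)} Assume {\rm (H)} and {\rm (H$'$)}. There is $\varrho_1<1$ such that, for all small $\ep>0$ and $\delta$, the spectrum of $\sU^\ep(\omega_\delta^\ep,R_\delta^\ep,\bu_\delta^\ep)$ in $\{|\mu|>\varrho_1\}$ consists of two eigenvalues, counted with multiplicity. They are $1$ and
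\[
\mu_\delta^\ep=1-\frac{2\pi}a\bigl(\re\lambda'+o(1)\bigr)\,\delta\,\partial_\delta R_\delta^\ep\qquad\text{as }(\delta,\ep)\to(0,0).
\]
In particular, for $\delta\ne0$ the bifurcating solutions are stable if $\tilde\eta_0^0\re\lambda'>0$ and unstable if $\tilde\eta_0^0\re\lambda'<0$.
\end{thm}

In the two-dimensional stress-free case, a version of (ii) with a more precise remainder is \cite[Theorem 7.1]{H2}. Both of our theorems rest on the following lemma.

\begin{lem}\label{ivp}
In the situation of Theorem {\rm\ref{floquet}}, let $y_j(t)$ be the state of a solution of the $j$th problem \eqref{var}. Assume that $y_j(0)$ is bounded and that the right sides $f_j$ converge to $f$ in $L^2(0,2\pi;H)$.

{\rm (i)} If $y_j(0)\to y\in\Hs$, then $y_j(2\pi)\to\bu(2\pi)$ in $X$, where $\bu$ solves \eqref{var0} with $\bu(0)=y$.

{\rm (ii)} If $f_j=0$ and $\PP\bu_j(0)\rightharpoonup0$, then $\limsup\|y_j(2\pi)\|_X\le\varrho\limsup\|y_j(0)\|_X$.
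\end{lem}

\begin{proof}
Put $M_j=M[R_j,\bU_j]$ and $M=M[R,\bU]$. Then $M_j\to M$ as operators from $V$ to $H$, uniformly in $t$. The energy identity is
\begin{equation}\label{enj}
\frac{\omega_j}2\frac{dE_j}{dt}+\|\bu_j\|_V^2+(M_j\bu_j,\bu_j)=(f_j,\bu_j).
\end{equation}
By Gronwall's inequality, $E_j$ is uniformly bounded and $\bu_j$ is bounded in $L^2V$. So $g_j=f_j-A\bu_j-M_j\bu_j$ is bounded in $L^2V'$, and $(\bu_j,\bv)$ is bounded in $H^1(0,2\pi)$ for each $\bv\in\Vs$. Also $\dv\bw_j=-\ep_j\omega_j\dt(\ep_j\phi_j)\to0$ in distributions.

Hence every weak limit point $\bu$ of $\bu_j$ in $L^2V$ is the solution of \eqref{var0} whose initial value is the weak limit of $\PP\bu_j(0)$. Using \eqref{tail}, we conclude that
\begin{equation}\label{weak}
\bu_j\rightharpoonup\bu\ \text{in }L^2V,\qquad
\PP\bu_j\to\bu\ \text{in }L^2H,\qquad
\PP\bu_j(t)\rightharpoonup\bu(t)\ \text{for every }t .
\end{equation}

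(i) Put $e_j(t)=\|y_j(t)-\bu(t)\|_X^2$ and $\mathfrak a(\bv)=\|\bv\|_V^2+(M\bv,\bv)$. By \eqref{weak}, for each $t$,
\[
h_j(t):=\frac\omega2e_j(t)+\int_0^t\mathfrak a(\bu_j-\bu)\,dt'
=\frac\omega2\bigl(E_j(t)-\|\bu(t)\|^2\bigr)+\int_0^t\bigl(\mathfrak a(\bu_j)-\mathfrak a(\bu)\bigr)dt'+o(1).
\]
By \eqref{enj} and the energy identity for $\bu$, we have $h_j(t)\to0$ for each $t$. The functions $h_j$ are uniformly bounded. Since $\mathfrak a(\bv)\ge-C\|\bv\|^2$, Gronwall's inequality gives $e_j(2\pi)\le C|h_j(2\pi)|+C\int|h_j|\,dt\to0$.

(ii) Now $\bu=0$, so $\PP\bu_j\to0$ in $L^2H$. Put $\kappa=\Pr\,\nu_1/2$ and $\chi_j(t)=e^{2\kappa t/\omega_j}$. In Lemma \ref{acoustic} let $j\to\infty$ and then $\gamma\to0$. This gives $\int\chi_j(M_j\bu_j,\bu_j)\,dt\to0$. Together with \eqref{neu} for $J=0$, it also gives
\[
\kappa\int\chi_jE_j\,dt=\nu_1\int\chi_j\|\bw_j\|_2^2\,dt+o(1)\le\int\chi_j\|\bu_j\|_V^2\,dt+o(1).
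\]
By \eqref{enj}, therefore,
\[
\frac{\omega_j}2\bigl[\chi_jE_j\bigr]_0^{2\pi}=\int\chi_j\bigl\{\kappa E_j-\|\bu_j\|_V^2-(M_j\bu_j,\bu_j)\bigr\}dt\le o(1).
\]
The assertion follows because $\chi_j(2\pi)\to\varrho^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{floquet}]
Let $\mathcal P$ be the orthogonal projection of $X$ onto $\Hs$. The operator $\sK=\sU^0\mathcal P$ is compact on $X$. It has the same nonzero eigenvalues as $\sU^0$, with the same algebraic multiplicities. Put $D_j=\sU_j-\sK$. These operators are uniformly bounded, and they tend to zero strongly on $\Hs$ by Lemma \ref{ivp} (i). Hence $\|D_j\sK\|\to0$.

We claim that $\limsup\|D_j\|\le\varrho$. As $D_j$ is real, it suffices to consider real unit vectors $y_j$. After passing to a subsequence, $\mathcal Py_j\rightharpoonup y\in\Hs$. Then $\|y_j-y\|_X^2\to1-\|y\|_X^2\le1$, and
\[
D_jy_j=D_jy-\sK(y_j-y)+\sU_j(y_j-y).
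\]
The first two terms tend to zero, and Lemma \ref{ivp} (ii) applies to the third. The claim follows.

For $0\le s\le1$ we have the identity
\[
\mu(\mu-\sK-sD_j)=(\mu-sD_j)(\mu-\sK)-sD_j\sK .
\]
For $\mu\in\Gamma$ and large $j$, the product on the right has a uniformly bounded inverse, while the last term tends to zero in norm. Thus $\mu-\sK-sD_j$ is invertible, uniformly in $\mu$, $s$ and large $j$. The case $s=1$ is (i).

In (ii), the spectral projection of $\sK+sD_j$ is norm continuous in $s$, so its rank is constant. Finally, if $y\in\Hs$, then $(\mu-\sK)^{-1}y\in\Hs$, and
\[
(\mu-\sU_j)^{-1}y-(\mu-\sK)^{-1}y=(\mu-\sU_j)^{-1}D_j(\mu-\sK)^{-1}y\to0 .
\]
Integration over $\Gamma$ gives $P_jy\to P^0y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
The time derivative of a nonconstant periodic solution gives an eigenvector for the eigenvalue $1$. So (i) follows from Theorems \ref{general} and \ref{floquet}, applied along an arbitrary sequence $\ep\to0$.

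In (ii), the limit operator as $(\delta,\ep)\to(0,0)$ is $\sU^0=\exp(-\frac{2\pi}a\mathbb L_{R_c})$. It has the double eigenvalue $1$, with $P^0\bu=2\re((\bu,\bu_+^*)\bu_+)$ for real $\bu$. The rest of its spectrum lies in a disc of radius less than one. Theorem \ref{floquet} gives $\varrho_1$ and a spectral projection $P$ of rank two for $\sU=\sU^\ep(\omega_\delta^\ep,R_\delta^\ep,\bu_\delta^\ep)$.

Let $y_0$ and $y_1$ be the states of $\partial_\delta u_\delta^\ep$ and $\dt z_\delta^\ep$ at $t=0$. Let $y_2$ be the state at $t=2\pi$ of the solution of \eqref{var} with zero initial state and $f=K'\bz_\delta^\ep$. We have $\sU y_1=y_1\ne0$. On the quotient of the range of $P$ by $\mathbb Cy_1$, the operator $\sU$ acts as multiplication by the other eigenvalue $\mu_\delta^\ep$.

Differentiation of the equation for $u_\delta^\ep$ in $\delta$ shows that
\[
\partial_\delta u_\delta^\ep+\frac{\delta\,\partial_\delta\omega_\delta^\ep}{\omega_\delta^\ep}\,t\,\dt z_\delta^\ep
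\]
solves \eqref{var} with $f=-\delta(\partial_\delta R_\delta^\ep)K'\bz_\delta^\ep$. Evaluating at $t=2\pi$ and applying $P$, we get
\begin{equation}\label{exch}
(\mu_\delta^\ep-1)Py_0-\delta(\partial_\delta R_\delta^\ep)Py_2\in\mathbb Cy_1 .
\end{equation}
By Theorem \ref{hopf}, Lemma \ref{ivp} (i) and Theorem \ref{floquet}, as $(\delta,\ep)\to(0,0)$,
\[
Py_0\to2\re\bu_+,\qquad y_1\to-2\im\bu_+,\qquad Py_2\to-\frac{2\pi}a\,2\re(\lambda'\bu_+).
\]
To see the last limit, let $\bu$ solve the limit problem \eqref{var0} with $f=K'\bz_0$ and $\bu(0)=0$. Then $\beta=(\bu,\bu_+^*)$ satisfies $a\beta'-ia\beta=(K'\bz_0,\bu_+^*)$, so $\beta(2\pi)=\frac{2\pi}a[K'\bz_0]=-\frac{2\pi}a\lambda'$.

The vectors $\re\bu_+$ and $\im\bu_+$ are linearly independent, and $\re(\lambda'\bu_+)=\re\lambda'\re\bu_+-\im\lambda'\im\bu_+$. Taking the inner product of \eqref{exch} with the component of $Py_0$ orthogonal to $y_1$, we obtain the formula for $\mu_\delta^\ep$. The last assertion follows from $\delta\,\partial_\delta R_\delta^\ep=\delta^2(2\tilde\eta_0^0+o(1))$.
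\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMW} J. Bona, C.-H. Hsia, T. Ma and S. Wang, Hopf bifurcation for two-dimensional doubly diffusive convection, Appl. Anal. 90 (2011), 5--30.

\bibitem{Ch} A. J. Chorin, A numerical method for solving incompressible viscous flow problems, J. Comput. Phys. 2 (1967), 12--26.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, The Hopf bifurcation theorem in infinite dimensions, Arch. Rational Mech. Anal. 67 (1977), 53--72.

\bibitem{Da} R. Danchin, Zero Mach number limit for compressible flows with periodic boundary conditions, Amer. J. Math. 124 (2002), 1153--1219.

\bibitem{DM} D. Donatelli and P. Marcati, A dispersive approach to the artificial compressibility approximations of the Navier--Stokes equations in 3D, J. Hyperbolic Differ. Equ. 3 (2006), 575--588.

\bibitem{FN} E. Feireisl and A. Novotn\'y, Singular Limits in Thermodynamics of Viscous Fluids, Birkh\"auser, 2009.

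\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.

\bibitem{H1} C.-H. Hsia, Y. Kagei, T. Nishida and Y. Teramoto, Singular limit in Hopf bifurcation for doubly diffusive convection equations I: linearized analysis at criticality, arXiv:2103.02778.

\bibitem{H2} C.-H. Hsia, Y. Kagei, T. Nishida and Y. Teramoto, Singular limit in Hopf bifurcation for doubly diffusive convection equations II: bifurcation and stability, arXiv:2103.02779.

\bibitem{KN} Y. Kagei and T. Nishida, On Chorin's method for stationary solutions of the Oberbeck--Boussinesq equation, J. Math. Fluid Mech. 19 (2017), 345--365.

\bibitem{KNT} Y. Kagei, T. Nishida and Y. Teramoto, On the spectrum for the artificial compressible system, J. Differential Equations 264 (2018), 897--928.

\bibitem{LM} P.-L. Lions and N. Masmoudi, Une approche locale de la limite incompressible, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 387--392.

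\bibitem{Ma} N. Masmoudi, Incompressible, inviscid limit of the compressible Navier--Stokes system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 199--224.

\bibitem{Mc} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

\bibitem{Te} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis, AMS Chelsea, 2001.

\bibitem{Ter} Y. Teramoto, Stability of bifurcating stationary solutions of the artificial compressible system, J. Math. Fluid Mech. 20 (2018), 1213--1228.

\end{thebibliography}

\end{document}
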